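\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Tail}{\mathsf{S}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Var}{Var}

\title{Entropy tensorization for sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under sampling with replacement, every block factorization of entropy that holds for one draw also holds for the whole sample. Without replacement, comparable results have required special structure, such as weights that depend only on the size of a block. We prove a tensorization theorem for arbitrary blocks and weights. Every factorization valid for one draw from a population of size $N$ is valid for samples of any size drawn without replacement, up to a factor $\exp(C\sqrt{\log\log N})$, which is smaller than any power of $\log N$. For the part of the entropy that survives the erasure of a fixed fraction of the draws, the factor does not depend on $N$. We deduce Hoeffding and Bernstein inequalities for nonlinear statistics, and an entropy decay bound for every block shuffle.
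\end{abstract}

\noindent\textit{Keywords:} block factorization; concentration bounds; entropy; random permutations; sampling without replacement.

\section{Introduction}

The entropy method derives concentration inequalities from tensorization, which bounds the entropy of a function of the sample by a sum of local entropies \cite{BLM}. Sampling without replacement lacks the independence on which tensorization rests. Bardenet and Maillard \cite{BM}, in extending Serfling's inequality \cite{Serfling} to Bernstein bounds, identified a tensorization inequality as the missing tool in this setting. Such inequalities have since been found for local moves that treat all units of the population alike. Here we allow arbitrary moves, which may therefore follow any structure in the population: strata, clusters, a table or a network.

\subsection*{Setting and notations}

Index the population by $V=\{1,\dots,N\}$, with $N\ge2$. Draw all the units without replacement, and let $\sigma(v)$ be the rank at which unit $v$ is drawn. Then $\sigma$ has the uniform law $\mu$ on the symmetric group $\fS$. Any statistic of the first $n$ draws $\sigma^{-1}(1),\dots,\sigma^{-1}(n)$ is a function of $\sigma$, so all sample sizes are treated at once.

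A \emph{block} is a subset $B\subset V$. Let $\fS_B$ be the group of permutations supported in $B$, and let $K_Bf(\sigma)$ be the average of $f(\sigma\pi)$ over $\pi\in\fS_B$. For $f:\fS\to\mathbb R_+$ and $g:V\to\mathbb R_+$, put
\[
\Ent(f)=\mu\Big[f\log\frac f{\mu f}\Big],\qquad
\Ent_B(f)=\mu\Big[f\log\frac f{K_Bf}\Big],\qquad
\ent_B(g)=\sum_{v\in B}g(v)\log\frac{g(v)}{\bar g_B},
\]
where $\bar g_B$ is the mean of $g$ on $B$. We call nonnegative weights $\alpha=(\alpha_B)_{B\subset V}$ \emph{admissible} if
\begin{equation}\label{one}
\ent_V(g)\le\sum_B\alpha_B\ent_B(g)\qquad\text{for all }g:V\to\mathbb R_+.
\end{equation}
If $f(\sigma)=g(\sigma^{-1}(1))$, then $\Ent_B(f)=\ent_B(g)/N$. Thus \eqref{one} is the factorization of entropy for a single draw. The letter $C$ denotes a universal constant that may change from line to line. A \emph{random subset of density} $p$ contains each element independently with probability $p$.

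\subsection*{Previous work}

The closest work is that of Bristiel and Caputo \cite{BC}, who settled the case of sampling with replacement.

\begin{proposition}[\cite{BC}]\label{p:with}
Consider $n$ independent uniform draws from $V$, and let the move associated with $B$ redraw, independently and uniformly in $B$, every draw that fell in $B$. If $\alpha$ is admissible, then the entropy of any nonnegative function of the sample is at most the $\alpha$-weighted sum of its block entropies.
\end{proposition}

Without replacement, they solved the case in which $\alpha_B$ depends only on $|B|$.

\begin{proposition}[\cite{BC}]\label{p:mf}
Let $B$ be uniform among the subsets of $V$ of size $\ell\ge2$. Then, with optimal constants,
\[
\E\ent_B(g)\ge\frac{\ell\log\ell}{N\log N}\ent_V(g),\qquad
\E\Ent_B(f)\ge\frac{\log\ell!}{\log N!}\Ent(f).
\]
\end{proposition}

They also asked for which weights the one-draw and permutation constants agree. Taking $\ell=2$ shows that a factor $2-o(1)$ may be lost.

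Related results for symmetric moves include the log-Sobolev inequalities of \cite{LY,Salez} and the concentration bounds of \cite{TBK,SS,Pol}. Curvature methods \cite{CMS,CS} reach some non-symmetric weights, but they do not compare with the one-draw constant in general. The variance analogue of our problem is Caputo's spectral gap conjecture, which is a theorem for blocks of size two \cite{CLR} and in some other cases \cite{AKP}. Variance and log-Sobolev inequalities are, however, too coarse for large blocks. For the single block $B=V$, passing through a log-Sobolev inequality already costs a factor $\log N$ for one draw. We know of no earlier comparison for arbitrary weights with a loss below $\log N$.

\subsection*{Contributions and outline}

Our main result, Theorem~\ref{t:main}, is that for all admissible weights and all $f\ge0$,
\begin{equation}\label{main}
\Ent(f)\le T_N\sum_B\alpha_B\Ent_B(f),\qquad T_N=\exp\Big(C\sqrt{\log\log(N+2)}\Big).
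\end{equation}
Admissibility is necessary for \eqref{main} to hold with constant one. So the one-draw problem determines the optimal constant for permutations, for every choice of weights, within a factor $(\log N)^{o(1)}$. We do not prove that $T_N$ can be replaced by a universal constant.

Section~\ref{s:rem} collects facts about entropy. In Section~\ref{s:erased}, we prove tensorization with a constant free of $N$ for partially erased samples (Theorem~\ref{t:erased}). This does not suffice, because a function such as the indicator of a random subset of $\fS$ can lose almost all its entropy when a few draws are erased. Section~\ref{s:full} handles such functions through a doubling argument at an extremal law, and then derives the corollaries. Section~\ref{s:disc} discusses what remains open.

\subsection*{Illustration}

Let the population be a table $V=V_1\times\dots\times V_k$. For $I\subset\{1,\dots,k\}$, an $I$-fibre is a block obtained by fixing the coordinates outside $I$. Give each $I$-fibre a weight $w_I\ge0$, with $\sum_{I\ni i}w_I\ge1$ for all $i$. Shearer's inequality says that these weights are admissible. By \eqref{main}, Shearer's inequality then holds, up to the factor $T_N$, for a random permutation of the cells of the table, whatever the number and the lengths of its sides.

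\section{A reminder on relative entropy}\label{s:rem}

For nonnegative measures $P,Q$ on a finite set and $L\ge1$, write
\[
D(P\|Q)=\sum\Big(P\log\frac PQ-P+Q\Big),\quad
\Hel^2(P,Q)=\sum\big(\sqrt P-\sqrt Q\big)^2,\quad
\Tail_L(P,Q)=\sum P\log_+\frac P{LQ}.
\]
The functions $D$ and $\Hel^2$ are jointly convex and decrease under Markov kernels. Moreover $\Hel$ is a metric and $\Hel^2\le D$. If $K$ is the average over a finite group of permutations of the set, then
\begin{equation}\label{pyth}
D(P\|Q)=D(P\|KP)+D(KP\|Q)\qquad\text{for every invariant }Q.
\end{equation}

For a family of measures $P=(P_v)$, let $\bar P_B$ be its mean over $B$, and set
\[
\chi_B(P)=\sum_{v\in B}D(P_v\|\bar P_B)=\min_Q\sum_{v\in B}D(P_v\|Q).
\]
This increases with $B$. It is also the sum, over the points $a$ of the underlying set, of $\ent_B(v\mapsto P_v(a))$. Hence admissibility gives
\begin{equation}\label{onechi}
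\chi_V(P)\le\sum_B\alpha_B\chi_B(P).
\end{equation}
Likewise, apply the first part of Proposition~\ref{p:mf} to a set $U$ with $|U|\ge 2$. A random subset $R\subset U$ of density at least $1/3$ has size at least $\max(2,|U|/6)$ with probability bounded away from zero. Therefore
\begin{equation}\label{thin}
\chi_U(P)\le C\,\E\chi_R(P),
\end{equation}
and this is trivial when $|U|\le1$.

\begin{lemma}\label{l:tail}
We have $\Tail_4\le D\le(9+4\log L)\Hel^2+\Tail_L$ for all $L\ge1$. If $P'\le P$, then
\[
D(P'\|Q)\le C\big(D(P\|Q)+\Hel^2(P',P)\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi=a\log(a/b)-a+b$. If $a\le4b$, then $0\le\varphi\le(a-b)^2/b\le9(\sqrt a-\sqrt b)^2$. If $a>4b$, then $a\le4(\sqrt a-\sqrt b)^2$ and
\[
a\log\frac a{4b}\le\varphi\le a\log L+a\log_+\frac a{Lb}.
\]
This proves the first claim. For the second, take $L=4$, and use $\Tail_4(P',Q)\le\Tail_4(P,Q)\le D(P\|Q)$ and the triangle inequality for $\Hel$.
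\end{proof}

A \emph{word} is a map $\eta:V\to V\cup\{*\}$, where $*$ marks an erased letter. Permutations are words. The group $\fS$ acts on measures on words by $(\pi\theta)(\eta)=\theta(\eta\circ\pi)$, which moves the letter at $v$ to $\pi(v)$. This action preserves $D$ and $\Hel$, and $K_B$ is the average over $\fS_B$. For a law $\nu$ on $\fS$ and a law $\theta$ on words, define
\[
h(\nu)=D(\nu\|\mu),\qquad h_B(\theta)=D(\theta\|K_B\theta),\qquad \cE(\theta)=\sum_B\alpha_Bh_B(\theta).
\]
If $\nu=f\mu$, then $h(\nu)=\Ent(f)$ and $h_B(\nu)=\Ent_B(f)$.

For $v\notin A$, identity \eqref{pyth} gives
\[
j_\theta(v,A):=h_{A\cup\{v\}}(\theta)-h_A(\theta)=D(K_A\theta\|K_{A\cup\{v\}}\theta)\ge0 .
\]
Let $\bar j_\theta(v,B,s)$ be the expectation of $j_\theta(v,A)$ when $A$ is a random subset of $B\setminus\{v\}$ of density $s$. If $B_s$ is a random subset of $B$ of density $s$, the derivative of $s\mapsto\E h_{B_s}(\theta)$ is $\sum_{v\in B}\bar j_\theta(v,B,s)$. Thus
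\begin{equation}\label{russo}
\int_0^1\sum_{v\in B}\bar j_\theta(v,B,s)\,ds=h_B(\theta).
\end{equation}

Finally, let $\sigma$ be a random permutation and $Y$ any other random variable. Identity \eqref{pyth}, applied for each value of $Y$, gives
\begin{equation}\label{post}
\E\,h_B\big(\mathrm{Law}(\sigma\mid Y)\big)\le D\big(\mathrm{Law}(\sigma,Y)\,\|\,Q\big)
\end{equation}
for every law $Q$ that is invariant under the maps $(\sigma,Y)\mapsto(\sigma\pi,Y)$, $\pi\in\fS_B$.

\section{A tensorization inequality for partially erased samples}\label{s:erased}

From now on, $\alpha$ is admissible. For a law $\nu$ on $\fS$, let $\nu_p$ be the law of the word obtained from $\sigma\sim\nu$ by erasing each letter independently with probability $p$. Write
\[
h^p(\nu)=D(\nu_p\|\mu_p),\qquad \cE^p(\nu)=\cE(\nu_p).
\]
Erasure commutes with the action of $\fS$, so $h^p(\nu)$, $h_B(\nu_p)$ and $\cE^p(\nu)$ are nonincreasing in $p$.

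We bound $h^{3p}$ by $\cE^p$. The starting point is to reveal the units in random order, as in the martingale method \cite{LY} and in pinning arguments \cite{Mon}. This produces one-draw problems on the set of units that are still hidden, whereas \eqref{one} concerns all of $V$. The main task is to extend them to $V$ without increasing their block entropies too much.

Fix $\nu$ and $0<p\le1/4$, and put
\[
\theta=\nu_{2p},\qquad d(v,w)=\Hel\big(\theta,(vw)\theta\big),
\]
where $(vw)$ is the transposition of $v$ and $w$, and $d(v,v)=0$.

\begin{lemma}\label{l:dist}
For every nonempty block, $|B|^{-1}\sum_{v,w\in B}d(v,w)^2\le32p^{-2}h_B(\nu_p)$.
\end{lemma}

\begin{proof}
Let $\xi=\nu_p$ and $s\in[p/2,p]$. Fix $v\ne w$ in $B$, and let $A$ be a random subset of $B\setminus\{v,w\}$ of density $s$. We obtain $\theta$ from $\xi$ by erasing letters with probability $p/(1-p)\ge s$. This can be done by first erasing $A$, and then making further independent erasures, with equal probabilities at $v$ and $w$. Erasing $A$ gives the same result from $\xi$ and from $K_A\xi$. By convexity and data processing,
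\begin{align*}
d(v,w)^2&\le\E\Hel^2\big(K_A\xi,(vw)K_A\xi\big)\le4\,\E\Hel^2\big(K_A\xi,K_{A\cup\{v,w\}}\xi\big)\\
&\le4\,\E\big[j_\xi(v,A)+j_\xi(w,A\cup\{v\})\big]
\le4\Big(\frac{\bar j_\xi(v,B,s)}{1-s}+\frac{\bar j_\xi(w,B,s)}{s}\Big).
\end{align*}
Both $1/s$ and $1/(1-s)$ are at most $2/p$. Sum over $v,w$, average over $s\in[p/2,p]$, and use \eqref{russo}.
\end{proof}

The extension will follow the edges of a forest. We call $d(v,w)$ the length of the edge $vw$.

\begin{lemma}\label{l:forest}
To each $v\in V$ one can associate an ordering of $V$, depending only on $v$ and $d$, with the following property. Let $R\subset V$ be nonempty, and let $n_v$ be the position of the first element of $R$ in this ordering. There is a spanning forest of $V$, each tree of which contains exactly one element of $R$, its root, such that:
\begin{enumerate}
\item[(a)] the path from $v$ to its root has at most $n_v-1$ edges;
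\item[(b)] if $v,w$ lie in the same tree, every edge of the path between them has length at most $d(v,w)$; otherwise, the same bound holds for every edge of the paths from $v$ and $w$ to their roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the edges of the complete graph on $V$ by length, breaking ties once and for all. The ordering associated with $v$ is the order in which Prim's algorithm, started at $v$, visits the vertices. Contract $R$ to a point, take the minimal spanning tree of the resulting multigraph, and undo the contraction. Until it reaches $R$, Prim's algorithm selects the same edges in the original and the contracted graphs, and these edges belong to the minimal spanning tree. This gives (a). Statement (b) is the cycle property of minimal spanning trees.
\end{proof}

For $y\in R$, let $\Psi_y$ send a measure on words to its image under $\eta\mapsto(\eta|_{V\setminus R},\eta(y))$. For a fixed $R$, all these images live on the same set.

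\begin{proposition}\label{p:ext}
Let $R$ be a random subset of $V$ of density $r\in(0,1]$. There are nonnegative measures $(P_v)_{v\in V}$, depending on $R$, such that $P_y=\Psi_y\theta$ for all $y\in R$ and, for every block $B$,
\[
\E\chi_B(P)\le Cr^{-3}p^{-2}h_B(\nu_p)+C\sum_{v\in B}\bar j_\theta(v,B,r/2).
\]
\end{proposition}

\begin{proof}
If $R$ is empty, set $P_v=0$. All the quantities below are taken to be zero on that event. Otherwise, let $v=v_0,v_1,\dots,v_k=y(v)$ be the path from $v$ to its root in the forest of Lemma~\ref{l:forest}, and define
\[
\pi_v=(v_kv_{k-1})\cdots(v_2v_1)(v_1v_0),\qquad
\theta_v=\min(\theta,\pi_v\theta),\qquad
P_v=\Psi_{y(v)}\theta_v .
\]
The permutation $\pi_v$ sends $v$ to $y(v)$ and fixes the other roots. For a root $y$, we have $P_y=\Psi_y\theta$. The two measures in the minimum play different roles. The bound $\theta_v\le\pi_v\theta$ relates $P_v$ to the local entropy at $v$, and the bound $\theta_v\le\theta$ relates it to the other roots.

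\emph{Step 1: Hellinger distances.} Since $\pi_{v_0}=\pi_{v_1}(v_1v_0)$, we have
\[
\Hel(P_{v_0},P_{v_1})\le\Hel(\pi_{v_0}\theta,\pi_{v_1}\theta)=d(v_0,v_1).
\]
For two roots $y,z$, we have $\Psi_z\theta=\Psi_y((yz)\theta)$, so $\Hel(P_y,P_z)\le d(y,z)$. The transposition of the ends of a simple path is a product of transpositions of its edges, each used at most twice. Hence $d(y,z)$ is at most twice the length of any simple path from $y$ to $z$. When $y(v)\ne y(w)$, apply this to the path formed by the two root paths and the edge $vw$. In all cases, Lemma~\ref{l:forest} gives
\begin{equation}\label{lip}
\Hel(P_v,P_w)\le3(n_v+n_w)\,d(v,w).
\end{equation}
It also gives
\begin{equation}\label{delta}
\Hel(\theta_v,\pi_v\theta)\le\delta_v:=\Hel(\theta,\pi_v\theta)\le n_v\,d(v,z)\qquad\text{for every }z\in R.
\end{equation}

\emph{Step 2: large likelihood ratios.} Fix $v\in B$, and write $y=y(v)$. Let $R'$ be a random subset of $R$ of density $1/2$, used only in the analysis. Put
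\[
A=(R'\cap B)\setminus\{y\},\qquad A^+=A\cup\{y\},\qquad L=4|B|/|A^+|.
\]
Note that $v\notin A$, so $L\ge4$. Since $\theta_v\le\theta$,
\[
\Psi_yK_{A^+}\theta_v=\frac1{|A^+|}\sum_{z\in A^+}\Psi_z\theta_v
\le\frac1{|A^+|}\Big(P_v+\sum_{z\in A}P_z\Big)\le\frac L4\bar P_B .
\]
Moreover $P_v=\Psi_yK_A\theta_v$. By Lemma~\ref{l:tail}, data processing and \eqref{pyth},
\[
\Tail_L(P_v,\bar P_B)\le D\big(K_A\theta_v\|K_{A^+}\theta_v\big)\le D\big(K_A\theta_v\|K_{A^+}\pi_v\theta\big).
\]
Now $K_A\theta_v\le K_A\pi_v\theta$, and these two measures are at Hellinger distance at most $\delta_v$. Since $\pi_v$ fixes $A$ pointwise and sends $v$ to $y$,
\[
D(K_A\pi_v\theta\|K_{A^+}\pi_v\theta)=j_\theta(v,A).
\]
The second claim of Lemma~\ref{l:tail} therefore yields $\Tail_L(P_v,\bar P_B)\le C(j_\theta(v,A)+\delta_v^2)$. If $A$ is empty, then $\Tail_L(P_v,\bar P_B)=0$, because $P_v\le|B|\bar P_B$. Combining this with the first claim of Lemma~\ref{l:tail}, the convexity of $\Hel^2$ and \eqref{lip}, we get
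\begin{equation}\label{three}
D(P_v\|\bar P_B)\le\frac{C\sqrt L}{|B|}\sum_{w\in B}(n_v+n_w)^2d(v,w)^2+C\delta_v^2\mathbf 1_{\{A\ne\emptyset\}}+Cj_\theta(v,A).
\end{equation}

\emph{Step 3: expectations.} The orderings of Lemma~\ref{l:forest} do not depend on $R$. So $n_v$ is dominated by a geometric variable, and $\E n_v^4\le Cr^{-4}$. We also use the standard bounds
\[
\E\frac1{X+1}\le\frac1{(k+1)s},\qquad \E\frac1{(X+1)^2}\le\frac2{(k+1)^2s^2}
\]
for a binomial variable $X$ with parameters $k$ and $s$.

Since $|A^+|\ge(1+|R'\cap B|)/2$, we have $\E L\le16/r$. By the Cauchy--Schwarz inequality,
\[
\E\big[\sqrt L\,(n_v+n_w)^2\big]\le Cr^{-3}.
\]
Next, average \eqref{delta} over $z\in R\cap B$. The Cauchy--Schwarz inequality again gives
\[
\E\big[\delta_v^2\mathbf 1_{\{A\ne\emptyset\}}\big]\le\sum_{z\in B}d(v,z)^2\,\E\Big[\frac{n_v^2\mathbf 1_{\{z\in R\}}}{|R\cap B|}\Big]\le\frac{Cr^{-3}}{|B|}\sum_{z\in B}d(v,z)^2 .
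\]
Finally, given $R$, the event $\{y\notin R'\}$ has probability $1/2$ and is independent of $A$. On this event, $A=(R'\cap B)\setminus\{v\}$. Hence $\E j_\theta(v,A)\le2\bar j_\theta(v,B,r/2)$.

Insert these three bounds in \eqref{three}, sum over $v\in B$, and apply Lemma~\ref{l:dist}.
\end{proof}

\begin{theorem}[Tensorization for partially erased samples]\label{t:erased}
For all admissible weights, all laws $\nu$ on $\fS$ and all $0<p\le1/4$,
\[
h^{3p}(\nu)\le Cp^{-5}\,\cE^p(\nu).
\]
\end{theorem}

\begin{proof}
For $U\subset V$, let $G(U)$ be the relative entropy between the laws of $\sigma|_{V\setminus U}$ under $\nu$ and under $\mu$. For $v\in U$, let $Q^U_v$ be the law of $(\sigma|_{V\setminus U},\sigma(v))$ under $\nu$. Under the mean of these laws, the second coordinate is uniform among the ranks missing from the first. By the chain rule,
\[
\chi_U(Q^U)=\sum_{v\in U}\big(G(U\setminus\{v\})-G(U)\big).
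\]
Let $U_q$ be a random subset of density $q$, and set $I(q)=\E\chi_{U_q}(Q^{U_q})$. We have $h^q(\nu)=\E G(U_q)$ and $h^1(\nu)=0$. Differentiating in $q$ gives
\begin{equation}\label{area}
h^{3p}(\nu)=\int_{3p}^1I(q)\,\frac{dq}q .
\end{equation}

Take $r\in[p,1]$, and let $R$ and $P$ be as in Proposition~\ref{p:ext}. Let $W$ be an independent random subset of density $2p$, representing the units erased in $\theta$. Then $U=R\cup W$ has density $q(r)=2p+(1-2p)r$. Given $U$, the set $R$ is a random subset of $U$ of density $r/q(r)\ge1/3$.

Fix $R$ and $W'\subset V\setminus R$. Consider the outcomes for which the erased units outside $R$ are exactly those of $W'$ and the distinguished letter is not erased. On these outcomes, for every $y\in R$,
\[
P_y=(1-2p)\,\Prob(W\setminus R=W'\mid R)\,Q_y^{R\cup W'} .
\]
These sets of outcomes are disjoint for distinct $W'$, so $\chi_R(P)\ge\frac12\E[\chi_R(Q^U)\mid R]$. By \eqref{thin} and \eqref{onechi},
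\[
I(q(r))\le C\,\E\chi_R(P)\le C\,\E\chi_V(P)\le C\sum_B\alpha_B\,\E\chi_B(P).
\]
Integrate over $r\in[p,1]$. By Proposition~\ref{p:ext}, identity \eqref{russo} and the inequality $h_B(\theta)\le h_B(\nu_p)$,
\[
\int_p^1I(q(r))\,dr\le Cp^{-4}\cE^p(\nu).
\]
Since $q(p)\le3p$, $q(1)=1$ and $q'\le1$, the result follows from \eqref{area}.
\end{proof}

\section{A tensorization inequality for the whole sample}\label{s:full}

To remove the erasure, we study a law that maximizes $h-t\cE$ and compare it with a law built from two copies of itself. Doubling an extremizer is a device of Lieb \cite{Lieb} and of Geng and Nair \cite{GN}. Conditionally independent copies of an extremizer are also used in \cite{GGMT}. Here the copies share all but a random fraction of their draws. They thereby share a part of $\cE$, which is paid only once.

For a set of ranks $\Lambda$, let $\nu^\Lambda$ be the law of $u\sigma$, where $\sigma\sim\nu$ and $u$ is independent and uniform on $\fS_\Lambda$. Passing from $\nu$ to $\nu^\Lambda$ amounts to erasing the ranks in $\Lambda$. In the word with law $\nu_q$, the set of erased ranks is a random subset of density $q$. It is independent of $\sigma$, can be read from the word, and is unchanged by the action of $\fS$. Consequently,
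\begin{equation}\label{ranks}
h^q(\nu)=\E h(\nu^\Lambda),\qquad\cE^q(\nu)=\E\cE(\nu^\Lambda),\qquad\text{for }\Lambda\text{ of density }q .
\end{equation}

We first bound the information lost in the doubling. The Fourier estimate below is in the spirit of Gowers' work on quasirandom groups \cite{Gow}, and we claim no novelty for its method. We use a theorem of Liebeck and Shalev \cite{LS}: for each fixed $s>0$, the sum $\sum_\rho d_\rho^{-s}$ over the irreducible representations of the symmetric group on $n$ letters, where $d_\rho$ is the dimension of $\rho$, tends to $2$ as $n\to\infty$. In particular, it is bounded in $n$.

\begin{lemma}\label{l:quasi}
Let $\Lambda$ be the disjoint union of $\Lambda_1,\dots,\Lambda_{12}$, some of which may be empty. Let $\gamma,\gamma'$ be independent with the same law on $\fS_\Lambda$, and let $u_i$ be independent of them and uniform on $\fS_{\Lambda_i}$. Denote by $D(X)$ the relative entropy of the law of $X$ with respect to the uniform law on $\fS_\Lambda$. Then
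\[
D(\gamma'\gamma^{-1})\le C+6\sum_{i=1}^{12}D(u_i\gamma).
\]
\end{lemma}

\begin{proof}
Norms and convolutions refer to the uniform law on $\fS_\Lambda$. For a function $g$, write $\hat g(\rho)$ for the mean of $g(x)\rho(x)$, and put $\bar g_i(x)=\E g(u_i^{-1}x)$.

Suppose first that $g\ge0$, $\|g\|_1\le1$ and $\bar g_i\le M$ for all $i$. For an irreducible representation $\kappa$ of $\fS_{\Lambda_i}$, with (real) character $\mathrm{ch}_\kappa$, the function
\[
g_{i,\kappa}(x)=d_\kappa\,\E\big[\mathrm{ch}_\kappa(u_i)\,g(u_i^{-1}x)\big]
\]
is an orthogonal projection of $g$, and $|g_{i,\kappa}|\le d_\kappa^2M$. Thus $\|g_{i,\kappa}\|_2^2=\langle g_{i,\kappa},g\rangle\le d_\kappa^2M$. Its Fourier transform at $\rho$ is $\Pi_{i,\kappa}\hat g(\rho)$, where $\Pi_{i,\kappa}$ is the projection on the $\kappa$-isotypic subspace of $\rho$. By Plancherel's formula,
\[
d_\rho\|\Pi_{i,\kappa}\hat g(\rho)\|_{\rm HS}^2\le d_\kappa^2M .
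\]
Every irreducible constituent $\kappa_1\otimes\dots\otimes\kappa_{12}$ of the restriction of $\rho$ to $\prod_i\fS_{\Lambda_i}$ satisfies $d_{\kappa_i}\le d_\rho^{1/12}$ for some $i$. The commuting projections $\Pi_{i,\kappa}$ with $d_\kappa\le d_\rho^{1/12}$ therefore sum to at least the identity. It follows that
\[
d_\rho\|\hat g(\rho)\|_{\rm HS}^2\le M\sum_i\sum_{\kappa:\,d_\kappa\le d_\rho^{1/12}}d_\kappa^2\le Md_\rho^{1/4}\sum_i\sum_\kappa d_\kappa^{-1}\le CMd_\rho^{1/4}.
\]
If $g'$ is a second such function, with bound $M'$, and $\check g(x)=g(x^{-1})$, then
\begin{equation}\label{conv}
\|g'*\check g\|_2^2=\sum_\rho d_\rho\|\hat g'(\rho)\hat g(\rho)^*\|_{\rm HS}^2\le CMM'\sum_\rho d_\rho^{-1/2}\le CMM'.
\end{equation}

Now let $g$ be the density of $\gamma$, so that $\bar g_i$ is the density of $u_i\gamma$. Put
\[
\ell(x)=\Big\lceil\max_i\log_+\bar g_i(x)\Big\rceil,\qquad g^{(k)}=g\mathbf 1_{\{\ell=k\}},\qquad w_k=\|g^{(k)}\|_1 .
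\]
The average of $g^{(k)}$ on any coset $\fS_{\Lambda_i}x$ is at most $e^k$, since $g^{(k)}$ vanishes on the cosets where $\bar g_i>e^k$. So \eqref{conv} applies to $g^{(k)}$ with $M=e^k$. The entropy of a density is at most the logarithm of its squared $L^2$ norm. By convexity,
\[
D(\gamma'\gamma^{-1})\le\sum_{k,l}w_kw_l\log\frac{Ce^{k+l}}{(w_kw_l)^2}=\log C+2\,\E\ell(\gamma)+4\sum_kw_k\log\frac1{w_k}.
\]
Comparison with a geometric law bounds the last sum by $\E\ell(\gamma)+1$. Finally, $\E\log_+\bar g_i(\gamma)\le D(u_i\gamma)+1/e$, so $\E\ell(\gamma)\le C+\sum_iD(u_i\gamma)$.
\end{proof}

For $t\ge0$, the function $\Phi_t=h-t\cE$ is continuous on the laws on $\fS$, and so attains its maximum.

\begin{lemma}\label{l:double}
There is a universal constant $C_1\ge1$ such that every maximizer $\nu$ of $\Phi_t$ satisfies, for all $q\in(0,1]$,
\[
\Phi_t(\nu)+t\,\cE^q(\nu)\le C_1q^{-5}\,\cE^{q/36}(\nu)+C_1 .
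\]
\end{lemma}

\begin{proof}
Fix $\Lambda=\Lambda_1\cup\dots\cup\Lambda_{12}$ as above, and let $f$ and $\bar f$ be the densities of $\nu$ and $\nu^\Lambda$. Draw $\sigma\sim\nu$. Draw $\sigma'$ independently from $\nu$ conditioned on the coset $\fS_\Lambda\sigma$, and put $\tau=\sigma'\sigma^{-1}\in\fS_\Lambda$. Then $\sigma'\sim\nu$, and $(\sigma,\tau)$ has density
\[
f(\sigma)f(\tau\sigma)/\bar f(\sigma)
\]
with respect to the uniform law on $\fS\times\fS_\Lambda$. Let $\nu(\cdot\mid\tau)$ be the conditional law of $\sigma$. The chain rule gives
\begin{equation}\label{d1}
\E h\big(\nu(\cdot\mid\tau)\big)=2h(\nu)-h(\nu^\Lambda)-D(\tau).
\end{equation}
Left and right averages commute. Hence $K_Bf(\sigma)\,K_Bf(\tau\sigma)/K_B\bar f(\sigma)$ is also a probability density, and it is invariant under $\sigma\mapsto\sigma\pi$ for $\pi\in\fS_B$. Using it in \eqref{post}, we obtain
\begin{equation}\label{d2}
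\E h_B\big(\nu(\cdot\mid\tau)\big)\le2h_B(\nu)-h_B(\nu^\Lambda).
\end{equation}

Given the coset $\fS_\Lambda\sigma_0$ that contains $\sigma$, we can write $\sigma=\gamma\sigma_0$ and $\sigma'=\gamma'\sigma_0$, with $\gamma,\gamma'$ independent and identically distributed. Then $\tau=\gamma'\gamma^{-1}$. By the chain rule, the mean of $D(u_i\gamma)$ over the cosets is $h(\nu^{\Lambda_i})-h(\nu^\Lambda)$. Convexity and Lemma~\ref{l:quasi} thus give
\begin{equation}\label{d3}
D(\tau)\le C+6\sum_ih(\nu^{\Lambda_i}).
\end{equation}

Since $\nu$ is a maximizer, $\Phi_t(\nu)\ge\E\Phi_t(\nu(\cdot\mid\tau))$. Together with \eqref{d1}--\eqref{d3}, this reads
\[
\Phi_t(\nu)+t\,\cE(\nu^\Lambda)\le h(\nu^\Lambda)+6\sum_ih(\nu^{\Lambda_i})+C .
\]
Now let $\Lambda$ be a random subset of density $q$, and assign each of its elements independently and uniformly to one of the twelve parts. By \eqref{ranks},
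\[
\Phi_t(\nu)+t\,\cE^q(\nu)\le73\,h^{q/12}(\nu)+C .
\]
Theorem~\ref{t:erased}, with $p=q/36$, concludes the proof.
\end{proof}

Iterating this lemma gives tensorization up to an additive error.

\begin{proposition}\label{p:defect}
There is a universal constant $C_2\ge1$ such that, for every integer $m\ge1$ and every law $\nu$,
\[
h(\nu)\le C_2^m\,\cE(\nu)+C_1+\exp\big(-e^{m^2}\big)\log N!\,.
\]
\end{proposition}

\begin{proof}
Put $\Delta(t)=\max\Phi_t-C_1$, $t_0=C_1(36^5e)^m$ and $s=C_1e^{-m^2}$. Suppose that $t\ge t_0$ and $\Delta(t)>0$. Let $\nu$ maximize $\Phi_t$, and write $a_i=\cE^{36^{-i}}(\nu)$.

Lemma~\ref{l:double} with $q=1$ gives $\Delta(t)\le C_1a_1$. With $q=36^{-i}$, it gives $ta_i\le C_136^{5i}a_{i+1}$, so that $a_i\le e^{-m}a_{i+1}$ for $1\le i\le m$. As $a_{m+1}\le\cE(\nu)$, we obtain $\Delta(t)\le s\,\cE(\nu)$. Testing $\Phi_{t-s}$ on the same law yields
\[
\Delta(t-s)\ge\Delta(t)+s\,\cE(\nu)\ge2\Delta(t).
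\]
Since $\Delta(t_0)\le\log N!$, it follows that $\Delta(t_0+ks)\le2^{-k}\log N!$ for every integer $k\ge0$. Take $k=\lceil2e^{m^2}\rceil$, for which $ks\le3C_1$ and $2^{-k}\le\exp(-e^{m^2})$.
\end{proof}

With $m=\lceil\sqrt{1+\log\log(N+2)}\rceil$, the last term of Proposition~\ref{p:defect} is at most $1$. Writing $t_N=C_2^m$ and $C_3=C_1+1$, we have shown that
\begin{equation}\label{defect}
h(\nu)\le t_N\,\cE(\nu)+C_3\qquad\text{for all }\nu .
\end{equation}
We remove $C_3$ by applying \eqref{defect} to suitable posterior laws. This is done first for the variance, and then for the entropy.

\begin{lemma}\label{l:poinc}
For every $F:\fS\to\mathbb R$, we have $\Var_\mu(F)\le Ct_N\sum_B\alpha_B\,\mu[(F-K_BF)^2]$.
\end{lemma}

\begin{proof}
Decompose the regular representation into irreducible ones, which can all be realized by real orthogonal matrices. It suffices to prove that
\begin{equation}\label{gap}
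\sum_B\alpha_B\|u-\Pi_Bu\|^2\ge1/(Ct_N)
\end{equation}
for every nontrivial irreducible $\rho$ and every unit vector $u$, where $\Pi_B$ is the average of $\rho$ over $\fS_B$.

For the sign representation, the left side is $\sum_{|B|\ge2}\alpha_B$. This is at least $1$, by \eqref{one} and the inequality $\ent_B\le\ent_V$.

For $N\ge5$, the other representations have $d_\rho\ge N-1$. Let $\sigma\sim\mu$, let $G$ be an independent standard Gaussian vector, and observe $Y=\sqrt s\,\rho(\sigma)u+G$. Apply \eqref{post} with $Q$ the law obtained on replacing $u$ by $\Pi_Bu$. This bounds the mean of $h_B(\mathrm{Law}(\sigma\mid Y))$ by $\frac s2\|u-\Pi_Bu\|^2$. So, by \eqref{defect}, the mutual information of $\sigma$ and $Y$ satisfies
\[
I(\sigma;Y)\le\frac{st_N}2\sum_B\alpha_B\|u-\Pi_Bu\|^2+C_3 .
\]
The event $\{\langle Y,\rho(\sigma)u\rangle\ge\sqrt s/2\}$ has probability at least $1/2$. By Schur orthogonality, $\E\langle\rho(\sigma)u,u\rangle^2=1/d_\rho$. Chebyshev's inequality then shows that the same event has probability at most $16/d_\rho+16/s$ under the product of the marginal laws. Hence
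\[
I(\sigma;Y)\ge-\tfrac12\log(16/d_\rho+16/s)-\log2 .
\]
For suitable universal constants $s$ and $N_0$, this exceeds $C_3+1$ whenever $N\ge N_0$. This proves \eqref{gap} for such $N$.

For $N<N_0$, apply \eqref{one} to the indicator of a nonempty proper subset $S$. Its left side is at least $1/2$. Each $\ent_B(\mathbf 1_S)$ is at most $N$, and vanishes unless $B$ meets both $S$ and its complement. So the blocks of weight at least $2^{-N-1}/N$ form a connected hypergraph, and their groups $\fS_B$ generate $\fS$. Each such hypergraph gives a positive lower bound in \eqref{gap}, and there are finitely many of them with $N<N_0$.
\end{proof}

\begin{theorem}[Entropy tensorization without replacement]\label{t:main}
There is a universal constant $C$ such that, for all $N\ge2$, all weights satisfying \eqref{one} and all $f:\fS\to\mathbb R_+$,
\[
\Ent(f)\le T_N\sum_B\alpha_B\Ent_B(f),\qquad T_N=\exp\Big(C\sqrt{\log\log(N+2)}\Big).
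\]
\end{theorem}

\begin{proof}
By homogeneity, assume that $\nu=f\mu$ is a probability law. Let $F=\sqrt f$. Since $K_B$ is an orthogonal projection, $\mu[(F-K_BF)^2]\le\Hel^2(\nu,K_B\nu)\le h_B(\nu)$. Lemma~\ref{l:poinc} gives
\begin{equation}\label{hel}
\Hel^2(\nu,\mu)=2(1-\mu F)\le2\Var_\mu(F)\le Ct_N\,\cE(\nu).
\end{equation}
Put $\beta=\nu(f\ge4)$ and $S=\nu[\mathbf 1_{\{f\ge4\}}\log f]$. We have $\beta\le4\Hel^2(\nu,\mu)$ and, by Lemma~\ref{l:tail},
\[
h(\nu)\le C\Hel^2(\nu,\mu)+S .
\]
It remains to bound $S$, and we may assume that $\beta>0$.

Let $M=\lfloor1/\beta\rfloor\ge1/(2\beta)$. Draw $\sigma\sim\mu$ and $\sigma_1,\dots,\sigma_M\sim\nu$, all independently, and observe $Y=(Y_i)_{i\le M}$, where $Y_i=\sigma_i\sigma^{-1}$. The pair $(\sigma,Y)$ has density $\prod_if(Y_i\sigma)$. Using the density $\prod_iK_Bf(Y_i\sigma)$ in \eqref{post}, and then \eqref{defect}, we get
\[
I(\sigma;Y)\le Mt_N\,\cE(\nu)+C_3 .
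\]
For a lower bound, set $\psi_Y(\sigma)=1+\sum_i(f\mathbf 1_{\{f\ge4\}})(Y_i\sigma)$. For every value of $Y$, we have $\mu\psi_Y=1+M\beta\le2$. The variational formula for relative entropy gives $I(\sigma;Y)\ge\E\log\psi_Y(\sigma)-\log2$. Keeping only the event that exactly one index $i$ has $f(\sigma_i)\ge4$, we find
\[
\E\log\psi_Y(\sigma)\ge M(1-\beta)^{M-1}S\ge MS/e .
\]
Therefore $S\le e\,t_N\cE(\nu)+C\beta$. With \eqref{hel}, this gives $h(\nu)\le Ct_N\cE(\nu)$, and $Ct_N$ has the announced form.
\end{proof}

The usual steps of the entropy method now apply. For a statistic $Z:\fS\to\mathbb R$, let $Z_B^-(\sigma)$ and $Z_B^+(\sigma)$ be the minimum and maximum of $Z$ on $\sigma\fS_B$. The second bound below is the counterpart of Maurer's upper tail bound for self-bounded variables \cite{Maurer}.

\begin{corollary}\label{c:conc}
Let $\alpha$ be admissible, $\sigma\sim\mu$, $a,b\ge0$ and $\delta\in(0,1)$.
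\begin{enumerate}
\item[(i)] If $\sum_B\alpha_B(Z_B^+-Z_B^-)^2\le b$ everywhere, then with probability at least $1-\delta$,
\[
Z-\E Z\le\sqrt{T_Nb\log(1/\delta)/2}.
\]
\item[(ii)] If $\sum_B\alpha_B(Z-Z_B^-)^2\le aZ+b$ everywhere, then with probability at least $1-\delta$,
\[
Z-\E Z\le\sqrt{2T_N(a\E Z+b)\log(1/\delta)}+\tfrac12T_Na\log(1/\delta).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda>0$ and $\psi(\lambda)=\log\E e^{\lambda(Z-\E Z)}$. Under any law on $\sigma\fS_B$, the variance of $Z$ is at most $(Z_B^+-Z_B^-)^2/4$. Hence
\[
\Ent_B(e^{\lambda Z})\le\frac{\lambda^2}8\E\big[(Z_B^+-Z_B^-)^2e^{\lambda Z}\big].
\]
In case (i), Theorem~\ref{t:main} gives $(\psi/\lambda)'\le T_Nb/8$, so that $\psi\le T_Nb\lambda^2/8$.

For (ii), apply \eqref{pyth} with $Q=e^{\lambda Z_B^-}\mu$, and use $e^{-x}-1+x\le x^2/2$ for $x\ge0$. This gives $\Ent_B(e^{\lambda Z})\le\frac{\lambda^2}2\E[(Z-Z_B^-)^2e^{\lambda Z}]$. Thus $(\psi/\lambda)'\le\frac12T_N(a\psi'+a\E Z+b)$, which integrates to
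\[
\psi(\lambda)\le\frac{T_N(a\E Z+b)\lambda^2}{2(1-T_Na\lambda/2)},\qquad T_Na\lambda<2.
\]
Both claims follow from Chernoff's bound \cite[Chapter 2]{BLM}.
\end{proof}

\begin{corollary}\label{c:mix}
Let $\alpha$ be admissible, and consider the Markov chain on $\fS$ that shuffles each block $B$ uniformly at rate $\alpha_B$. From any initial law, its relative entropy with respect to $\mu$ is multiplied by at most $e^{-t/T_N}$ in time $t$. Its total variation distance to $\mu$ is at most $1/4$ at time $T_N\log(8\log N!)$.
\end{corollary}

\begin{proof}
The entropy dissipation at a density $f$ is $\sum_B\alpha_B\,\mu[(f-K_Bf)\log f]$. By Jensen's inequality, this is at least $\sum_B\alpha_B\Ent_B(f)$. Apply Theorem~\ref{t:main}, Gr\"onwall's lemma and Pinsker's inequality.
\end{proof}

\section{Discussion}\label{s:disc}

In the notation of \cite{BC}, let $\kappa[\alpha]$ and $\kappa[\alpha,\mathcal S_N]$ be the entropy constants of one particle and of permutations. Theorem~\ref{t:main} says that, for every weighted hypergraph,
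\[
\kappa[\alpha]/T_N\le\kappa[\alpha,\mathcal S_N]\le\kappa[\alpha].
\]
A problem on $N!$ states is thus reduced, up to the factor $T_N$, to a problem on $N$ states. By Corollary~\ref{c:mix}, every block shuffle mixes in time $\kappa[\alpha]^{-1}(\log N)^{1+o(1)}$.

In Corollary~\ref{c:conc}, the weights can be adapted to the statistic. If $Z$ depends only on the unordered set of the first $n$ draws, a block contributes nothing when it lies inside the sample or inside its complement. This is how the finite population correction enters. For example, the pairs that straddle the sample make up a fraction $2n(N-n)/(N(N-1))$ of all pairs. Our constants are not numerically useful, however. In particular, we do not settle the specific constant conjectured in \cite{BM} for the empirical standard deviation.

The main question left open is whether $T_N$ can be replaced by a universal constant. We expect that it can. Two of our bounds already have constants free of $N$: Theorem~\ref{t:erased} at any fixed erasure rate, and Proposition~\ref{p:defect} for laws whose entropy is at least a fixed fraction of $\log N!$, once $N$ is large. The remaining loss has a single source. Each use of Lemma~\ref{l:double} divides the erasure rate by $36$, while the constant of Theorem~\ref{t:erased} grows as a power of $1/p$. If that growth could be reduced to a power of $\log(1/p)$, the proof of Proposition~\ref{p:defect} would give a power of $\log\log N$ in place of $T_N$. A universal constant seems to require a doubling inequality that does not lower the erasure rate.

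\end{document}
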